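# On Thinking Only Once: A Short Proof of When to Think and When to Do

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carnehl and Schneider (2023) characterize how an agent facing a deadline divides her effort between a risky idea (doing) and the search for an alternative (thinking). I give a short proof of their characterization that needs calculus but no control theory. One identity expresses the payoff of any policy as the sum of the gains from its units of thinking. A pooling argument then shows that the agent thinks in at most one interval, and a comparison of two averages shows that this interval is unique. Uniqueness holds without the additional assumption imposed in the original.

> Look before you leap. He who hesitates is lost.
> *Two English proverbs.*

## 1 Introduction

A founder has a year of funding and a product that may or may not work. She can keep trying the product, or she can look for a better one. Each failed attempt makes her doubt what she has. Each passing week leaves her less time to use what she might find.

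Both options thus deteriorate. Why should she not alternate between them many times? And could two different schedules be equally good?

Carnehl and Schneider (2023), henceforth CS, answer these questions in their main result, which has two parts. First, an optimal policy consists of a period of doing, a period of thinking, and a final period of doing, which they call the Hail Mary. The first period, or the first two, may be absent (their Proposition 3). Second, under an additional assumption, the optimal policy is unique and an algorithm finds it (their Proposition 4). Their proof combines Pontryagin's principle, an existence theorem for optimal controls, and six lemmata.

My first contribution is an elementary proof of both parts. The idea is to ask, for each unit of thinking, how much doing should precede it. Taken by itself, a later unit calls for less prior doing, because it is closer to the deadline. Yet a later unit can only be preceded by more doing. The best compromise is to precede all units by the same amount, which means thinking in one block. What remains is a maximization in two variables.

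My second contribution is to remove the additional assumption. The optimal policy is unique throughout the baseline model.

**Related Literature.** The closest work is CS, and I know of no other proof of their result. The model, the algorithm, and the indifference belief $q$ below are theirs. My function $h$ is a rescaling of the slope of their switching function, and the insight that concavity disciplines this slope is in their Lemma 3. I use none of their results in the proofs. Numbered references to CS follow the arXiv version.

The tools are classical. The payoff identity is a continuous-time instance of the performance difference lemma of dynamic programming (see Kakade and Langford, 2002). The pooling step is the logic of nonresponsiveness in screening (Guesnerie and Laffont, 1984): if the pointwise optimum decreases while feasible schedules must increase, a constant schedule is best. The comparison of paths can also be read as an instance of Miele's (1962) method based on Green's theorem.

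Two recent papers obtain returns to an abandoned approach in other models. Kim and Taylor (2026) find at most two switches in a contracting problem without learning. Wu (2026) uses interchange arguments in a problem of unknown difficulty without a deadline.

**Roadmap.** Section 2 recalls the model, and Section 3 states and explains the results. Section 4 compares the two proofs, and Section 5 concludes. The appendix contains all proofs.

## 2 Model

**Setting.** An agent has a deadline $T\in(0,\infty)$ and does not discount. At each time $t$ she puts effort $a_t\in[0,1]$ into doing and $1-a_t$ into thinking, at flow cost $c>0$. As in CS, she exerts full effort until the game ends.

The doing arm is good with prior probability $\bar p\in(0,1)$. A good arm yields a solution worth $B>0$ at rate $\lambda a_t$, and a bad arm yields nothing. The thinking arm yields progress at rate $\mu(1-a_t)$. Here $\lambda,\mu>0$. Progress is worth $V(\tau)$, where $\tau=T-t$ is the time remaining. The first arrival on either arm ends the game.

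The function $V$ is twice continuously differentiable on $[0,\infty)$ and satisfies

$$V(0)=0,\qquad V'>0,\qquad V''+\lambda\bar p\,V'\le 0. \tag{1}$$

These conditions are among the standing assumptions of CS. I need no others.

**Policies.** A policy is a measurable function $a:[0,T]\to[0,1]$, followed until the first arrival. Policies that agree almost everywhere are identified. Let $x_t=\int_0^t a_s\,ds$ and $y_t=t-x_t$ be cumulative doing and thinking. After $x$ units of doing, the probability of no solution and the resulting belief are

$$S(x)=1-\bar p+\bar p e^{-\lambda x},\qquad p(x)=\frac{\bar p e^{-\lambda x}}{S(x)}.$$

The second formula defines a decreasing bijection $p:\mathbb R\to(0,1)$. The agent maximizes

$$J(a)=\int_0^T e^{-\mu y_t}S(x_t)\Big[\lambda a_t\,p(x_t)B+\mu(1-a_t)V(T-t)-c\Big]dt. \tag{2}$$

Under the *block policy* $(\tau_1,\tau_2,\tau_3)$, she does for time $\tau_1$, thinks for time $\tau_2$, and does for time $\tau_3$. The three lengths are nonnegative and sum to $T$. I write doing throughout as $(0,0,T)$.

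## 3 Analysis

I first rewrite the objective. I then reduce the problem to block policies and identify the best one.

### 3.1 The Agent's Problem

Imagine that the agent pays $cT$ in advance and is refunded $c\tau$ if the game ends with time $\tau$ remaining. Pulling a good doing arm until the deadline is then worth

$$L(\tau)=(B-c/\lambda)(1-e^{-\lambda\tau})+c\tau.$$

We have $L(0)=0$ and $L'(\tau)=\lambda Be^{-\lambda\tau}+c(1-e^{-\lambda\tau})>0$. Hence $D:=\mu L+L'$ is positive. Define

$$q(\tau)=\frac{\mu\,(V(\tau)+c\tau)}{D(\tau)}. \tag{3}$$

This function is continuous, zero at $\tau=0$, and positive thereafter. On the triangle $\Delta=\{(x,y):x,y\ge0,\ x+y\le T\}$, let

$$F(x,y)=S(x)D(\tau)\big[q(\tau)-p(x)\big],\qquad \tau=T-x-y. \tag{4}$$

Lemma 1 in the appendix shows that every policy earns

$$J(a)=J_0+\int_0^T e^{-\mu y_t}F(x_t,y_t)\,(1-a_t)\,dt, \tag{5}$$

where $J_0=\bar pL(T)-cT$ is the payoff from doing throughout. Thus $e^{-\mu y}F(x,y)$ is the gain from the $y$-th unit of thinking when $x$ units of doing precede it.

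To see how that gain depends on $x$, define for a belief $\pi\in(0,1)$

$$h(\pi,\tau)=\frac{V'(\tau)+c}{\pi}+\lambda\Big(V(\tau)-B-\frac c\mu\Big). \tag{6}$$

Lemma 1 also shows that

$$F_x(x,y)=-\mu\bar p e^{-\lambda x}\,h\big(p(x),T-x-y\big). \tag{7}$$

So $h$ measures the *urgency* of thinking: postponing a unit of thinking is costly exactly when $h>0$. By (1), urgency rises as the belief falls and as the deadline approaches (Lemma 2). This monotonicity drives all results.

### 3.2 Necessary Conditions

**Proposition 1 (Optimal Policy: Form).** *Every policy that is not a block policy is strictly worse than a block policy with the same total thinking time. An optimal policy exists, and every optimal policy is a block policy with $\tau_3>0$. Hence the agent either*

1. *does throughout,*
2. *thinks and then does, or*
3. *does, thinks, and does again.*

Take any policy and find the moment at which urgency crosses zero. Thinking before that moment gains from being postponed, and thinking after it gains from being advanced. Both moves gather the thinking into one block.

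### 3.3 Characterization of the Optimal Policy

Shifting a block moves all its units at once, so the relevant quantity is average urgency. For $0\le u<v$, let

$$m(\pi;u,v)=\frac{\int_u^v e^{\mu s}h(\pi,s)\,ds}{\int_u^v e^{\mu s}\,ds}. \tag{8}$$

**Proposition 2 (Optimal Policy: Uniqueness).** *The optimal policy is unique. It is to do throughout if*

$$q(T-t)\le p(t)\quad\text{for all }t\in[0,T]. \tag{9}$$

*Otherwise, it is the only block policy with $\tau_2,\tau_3>0$ that satisfies*

$$p(\tau_1)=q(\tau_3), \tag{10}$$

$$m\big(p(\tau_1);\tau_3,T-\tau_1\big)\ge0,\quad\text{with equality if }\tau_1>0. \tag{11}$$

Conditions (10) and (11) are the first-order conditions for the length and the position of the block. If two blocks satisfied them, one would start earlier, end earlier, and be held at a higher belief. Its average urgency would be lower than that of the later block, which is zero. The agent would then want to postpone it.

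The algorithm of CS solves these conditions in terms of the length $z$ of the final period. For $z$ with $0<q(z)<1$, define

$$\tau_1(z)=p^{-1}(q(z)),\qquad \tau_2(z)=\min\{u>0:\ m(q(z);z,z+u)=0\},$$

with $\tau_2(z)=\infty$ if the minimum does not exist. Let $Z$ be the set of such $z$ for which $q(z-t)\le p(\tau_1(z)+t)$ for all $t\in[0,z]$. I group their six steps in pairs.

**Algorithm.**

1. Let $\bar z$ be the largest deadline for which (9) holds. If $T\le\bar z$, return $(0,0,T)$.
2. Otherwise, if $q(\bar z)=\bar p$ and $m(\bar p;\bar z,T)\ge0$, return $(0,T-\bar z,\bar z)$.
3. Otherwise, lower $z$ from $\sup Z$, or from any higher value, until
$$\tau_1(z)+\tau_2(z)+z=T. \tag{12}$$
Return $(\tau_1(z),\tau_2(z),z)$.

**Proposition 3 (Optimal Policy: Computation).** *The algorithm returns the optimal policy. If it reaches step 3, then (12) has exactly one solution, and that solution lies in $Z$.*

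CS state the test in step 2 in two ways, once in their displayed algorithm and once in the explanation that follows it. I use the latter. Appendix D shows that the two agree except in a knife-edge case, in which the displayed version can fail.

## 4 Discussion of the Proof

**No Control Theory.** CS obtain existence from a general theorem. They then derive a co-state equation and study the curvature of the switching function at its critical points. Here, one pointwise inequality rules out both repeated thinking and split effort. Existence follows because a continuous function on a triangle has a maximum.

**No Additional Assumption.** For uniqueness, CS prove that $\min\{q,1\}$ is globally monotone, treating $\mu\le\lambda$ and $\mu>\lambda$ separately. They then differentiate $\tau_2(\cdot)$ implicitly and compare terminal beliefs in three cases. This route uses their Assumption 1, which requires $V(\infty)\le B+c/\mu$ and, if $\mu>\lambda$, monotonicity of $\mu V''/((\mu-\lambda)L'')-q$.

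Inequalities (14) and (15) below replace these steps. The bound on $V(\infty)$ is unnecessary because dividing their slope by the belief makes it decreasing in the belief, whatever the size of $V$. The second condition is unnecessary because the first-order conditions already force $q(\tau_3)$ to exceed $q(s)$ for all $s<\tau_3$. The shape of $q$ elsewhere is irrelevant.

## 5 Final Remarks

Pessimism and time pressure move the value of thinking, relative to doing, in opposite directions. They move its urgency in the same direction, which is why the agent thinks at most once and has only one best schedule. The concavity condition in (1) is used only to make urgency monotone in time. It cannot simply be dropped: in their Example 6, CS violate it and numerically find two thinking periods.

# Appendix

## A Notation

| Here | Meaning | In CS |
|---|---|---|
| $x_t$ | Cumulative doing | $A_{T-t}$ |
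| $L(\tau)$ | Value of a good doing arm, with refund | $U(\tau)+c\tau$ |
| $q(\tau)$ | Indifference belief | $\hat q(\tau)$ |
| $h(\pi,\tau)$ | Urgency | $\dot y(0;\pi,\tau)/(\mu\pi)$ |
| $m(\pi;z,z+u)$ | Average urgency | A positive multiple of $\hat y(u;\pi,z)$ |

CS truncate $q$ at one. Since all beliefs are below one, this leaves steps 1 and 2 of the algorithm unchanged and can only raise the starting point of step 3.

## B Key Lemmata

The first lemma is an accounting identity. The second records the monotonicity of urgency.

**Lemma 1.** *Equations (5) and (7) hold.*

*Proof.* Write $w(x)=\bar pe^{-\lambda x}=S(x)p(x)$, so that $S'=w'=-\lambda w$. The definitions give

$$F=\mu S\,(V+c\tau)-wD,\qquad L'+\lambda L=\lambda(B+c\tau). \tag{13}$$

Along a policy, with $\tau=T-t$, set

$$M_t=e^{-\mu y_t}\big[w(x_t)L(\tau)-S(x_t)\,c\tau\big].$$

This function is Lipschitz, with $M_0=J_0$ and $M_T=0$. Almost everywhere,

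$$e^{\mu y}\dot M=-\mu(1-a)(wL-Sc\tau)-\lambda aw(L-c\tau)-wL'+Sc.$$

Add $\lambda awB+\mu(1-a)SV-Sc$, which is $e^{\mu y}$ times the integrand of (2). By (13), the sum is

$$\mu(1-a)\big[S(V+c\tau)-wL\big]+awL'-wL'=(1-a)F.$$

Multiplying by $e^{-\mu y}$ and integrating over $[0,T]$ gives (5).

Next, (13) implies $D'+\lambda D=\mu\lambda(B+c\tau)+\lambda c$. Since $\tau=T-x-y$,

$$F_x=-\mu\lambda w(V+c\tau)-\mu S(V'+c)+w(\lambda D+D')=-\mu w\,h(p(x),\tau),$$

which is (7). ∎

**Lemma 2.** *Both $h(\pi,\tau)$ and $m(\pi;u,v)$ are strictly decreasing in $\pi$. They are weakly decreasing in each time argument if $\pi\le\bar p$, and strictly so if $\pi<\bar p$.*

*Proof.* The claim about $\pi$ follows from $V'+c>0$. By (1),

$$\pi h_\tau=V''+\lambda\pi V'\le\lambda(\pi-\bar p)V',$$

which gives the claim about $\tau$. Finally, $m_u$ and $m_v$ are positive multiples of $m-h(\pi,u)$ and $h(\pi,v)-m$. These have the required signs because $m$ is an average of $h(\pi,\cdot)$ over $[u,v]$. ∎

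## C Proofs of Statements in the Main Text

Let $H(x,y)=h(p(x),T-x-y)$ on $\Delta$. By Lemma 2, $H$ is strictly increasing in $x$ and weakly increasing in $y$. By (7), $F_x$ has the sign of $-H$. By (5), a block policy earns $J_0+G(\tau_1,\tau_2)$, where

$$G(\tau_1,\tau_2)=\int_0^{\tau_2}e^{-\mu y}F(\tau_1,y)\,dy.$$

### C.1 Proof of Proposition 1

*Proof.* Fix a policy $a$. Let $t_0$ be a zero of the continuous function $t\mapsto H(x_t,y_t)$. If there is none, take $t_0=0$ when the function is positive and $t_0=T$ when it is negative. Put $(\xi,\eta)=(x_{t_0},y_{t_0})$. All points considered below lie in $[0,x_T]\times[0,y_T]\subset\Delta$.

- If $x_t<\xi$, then $t<t_0$, so $y_t\le\eta$ and $H(\xi,\eta)\le0$. Hence $H(x,y_t)<0$ for $x\in[x_t,\xi)$.
- If $x_t>\xi$, then $t>t_0$, so $y_t\ge\eta$ and $H(\xi,\eta)\ge0$. Hence $H(x,y_t)>0$ for $x\in(\xi,x_t]$.

In both cases $F(x_t,y_t)<F(\xi,y_t)$. Since $\dot y_t=1-a_t\geq 0$, equation (5) yields

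$$J(a)-J_0\le\int_0^Te^{-\mu y_t}F(\xi,y_t)\,\dot y_t\,dt=G(\xi,y_T).$$

Equality requires $a_t=1$ almost everywhere outside the interval $\{t:x_t=\xi\}$. Inside that interval, $a_t=0$ almost everywhere. So the inequality is strict unless $a$ is a block policy.

The continuous function $G$ attains its maximum on $\Delta$. Thus an optimal policy exists, and every optimal policy is a block policy. Finally, if $\tau_2>0$ and $\tau_3=0$, then $q(0)=0$ gives $\partial G/\partial\tau_2=e^{-\mu\tau_2}F(\tau_1,\tau_2)<0$, so a shorter block is better. ∎

### C.2 Proof of Proposition 2

*Proof.* Call a block policy a *candidate* if $\tau_2,\tau_3>0$ and (10) and (11) hold.

**Step 1. An optimal policy with $\tau_2>0$ is a candidate.** By Proposition 1, $\tau_3>0$. Hence $\partial G/\partial\tau_2=0$, which is (10). Also $\partial G/\partial\tau_1\le0$, with equality if $\tau_1>0$. By (7) and the substitution $s=T-\tau_1-y$,

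$$\frac{\partial G}{\partial\tau_1}=-\mu\bar p\,e^{-\lambda\tau_1-\mu(T-\tau_1)}\int_{\tau_3}^{T-\tau_1}e^{\mu s}h(p(\tau_1),s)\,ds.$$

This gives (11).

**Step 2. There is at most one candidate.** Any candidate has $F(\tau_1,\tau_2)=0$ and, by Lemma 2,

$$H(\tau_1,\tau_2)=h(p(\tau_1),\tau_3)\ge m(p(\tau_1);\tau_3,T-\tau_1)\ge0.$$

So $F(\cdot,\tau_2)$ is strictly decreasing, and therefore negative, to the right of $\tau_1$. By (4) and (10),

$$q(\tau_3-t)<p(\tau_1+t)<q(\tau_3)\qquad\text{for }0<t\le\tau_3. \tag{14}$$

By (10), a candidate is determined by its last entry. Suppose that $(\tau_1,\tau_2,\tau_3)$ and $(\tau_1',\tau_2',\tau_3')$ are candidates with $\tau_3<\tau_3'$. Applying (14) to the second gives $q(\tau_3)<q(\tau_3')$. Hence $\tau_1>\tau_1'\ge0$, and the first satisfies (11) with equality. Lemma 2 now yields

$$m\big(p(\tau_1');\tau_3',T-\tau_1'\big)<m\big(p(\tau_1);\tau_3',T-\tau_1'\big)\le m\big(p(\tau_1);\tau_3,T-\tau_1\big)=0. \tag{15}$$

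This contradicts (11) for the second candidate.

**Step 3. Condition (9) decides between the cases.** A candidate has $q(\tau_3)=p(\tau_1)>p(T-\tau_3)$, which violates (9). So if (9) holds, Step 1 leaves doing throughout as the only optimal policy.

If (9) fails at some $t$, then $t<T$ and $F(t,0)>0$. Hence $G(t,\varepsilon)>0$ for small $\varepsilon>0$, and doing throughout is not optimal. By Steps 1 and 2, the optimal policy is the unique candidate. ∎

### C.3 Proof of Proposition 3

*Proof.* Let $(\tau_1^*,\tau_2^*,\tau_3^*)$ be the optimal policy. I follow the steps of the algorithm.

**Step 1.** For deadline $z$, condition (9) reads $q(s)\le p(z-s)$ for all $s\in[0,z]$. This condition is closed in $z$, holds at $z=0$, and becomes stronger as $z$ grows. It fails for large $z$ because $q(1)>0$. So it holds exactly on an interval $[0,\bar z]$, and step 1 is correct by Proposition 2. From now on let $T>\bar z$, so that the optimum is the unique candidate.

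**Step 2.** If the test is passed, the returned policy is a candidate and hence optimal. Conversely, suppose that $\tau_1^*=0$, so that $q(\tau_3^*)=\bar p$. By (14), condition (9) holds for deadline $\tau_3^*$. It fails for any deadline $z>\tau_3^*$ because $q(\tau_3^*)>p(z-\tau_3^*)$. Thus $\bar z=\tau_3^*$, and the test is passed by (11).

**Step 3.** If this step is reached, then $\tau_1^*>0$ and $q(\tau_3^*)<\bar p$. By Lemma 2 and (11), $\tau_2^*$ is the only positive root of $u\mapsto m(q(\tau_3^*);\tau_3^*,\tau_3^*+u)$. Hence $\tau_3^*$ solves (12), and it lies in $Z$ by (14).

Let $z$ be any solution of (12), and put $(\tau_1',\tau_2',\tau_3')=(\tau_1(z),\tau_2(z),z)$. If $\tau_1'\ge0$, this is a candidate, so $z=\tau_3^*$. If $\tau_1'<0$, then $q(z)>\bar p>q(\tau_3^*)$, so $z>\tau_3^*$ by (14). Then (15) applies with the optimum as the unprimed policy, since it uses monotonicity in time only at the lower belief. Its left side is zero by the definition of $\tau_2(z)$, a contradiction. ∎

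## D The Two Versions of the Stopping Test

This part is not needed for Propositions 1–3. It only reconciles step 2 with the wording in CS.

Let $q(\bar z)=\bar p$ and $T>\bar z$, and write

$$\hat y(u)=\mu\bar p\int_0^ue^{\mu s}h(\bar p,\bar z+s)\,ds.$$

The explanation in CS requires $\hat y\ge0$ on $[0,T-\bar z]$. By Lemma 2, that is the test in step 2. Their displayed algorithm requires $\tau_2(\bar z)\ge T-\bar z$ instead.

With deadline $\bar z$ we have $F(\cdot,0)\le0=F(0,0)$, so (7) gives $h(\bar p,\bar z)\ge0$. Suppose that the inequality is strict. Then $\hat y$ is positive up to its first positive root, if any. It is negative afterwards, because the integrand has turned negative and stays so. The two tests therefore coincide.

If $h(\bar p,\bar z)=0$ and $h(\bar p,\cdot)$ is strictly decreasing, then $\hat y(u)<0$ for all $u>0$. There is no positive root, so $\tau_2(\bar z)=\infty$, and the displayed test accepts a policy that violates (11).

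This case can occur. Take $\lambda=\mu=1$, $B>2c$, and $V(\tau)=(B-c)(1-e^{-\tau})$. Then $q(z)=(V(z)+cz)/(B+cz)<1$, and $h(q(z),z)$ runs from $+\infty$ to $-c$ as $z$ runs from $0$ to $\infty$. Choose a zero $z$ and set $\bar p=q(z)$. The argument for (14) shows that (9) holds for deadline $z$, and $q(z)=\bar p$ rules out any larger deadline. Thus $\bar z=z$ and $h(\bar p,\bar z)=0$, while $h_\tau(\bar p,\cdot)=(1-1/\bar p)V'<0$.
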